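# A short elementary proof of the Fonseca–Leoni–Lu theorem on epitaxial growth with elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fonseca, Leoni and Lu proved that Xiang's equation for vicinal surfaces has solutions that are Lipschitz in time. Their proof, and the later one of Gao, Lu and Wang, starts from an abstract existence theorem and then deals with a logarithmic singularity. We give a direct proof in which the singularity never appears. We take the singular term as the unknown and apply the Fourier–Galerkin method to it. Two short estimates and the Arzelà–Ascoli theorem then give a strong solution whose slope is bounded away from zero. We also prove uniqueness and show that our hypothesis on the initial datum is necessary.

## 1. Introduction

### 1.1. The theorem

Let $I=(-\pi,\pi)$ and $\mathbb T=\mathbb R/2\pi\mathbb Z$. Function spaces consist of real functions on $\mathbb T$, and the subscript $\#$ means zero mean. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2$. The periodic Hilbert transform is
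$$
\mathcal Hf(x)=\frac1{2\pi}\,\mathrm{PV}\!\int_I\frac{f(x-y)}{\tan(y/2)}\,dy .
$$
Fix $a>0$ and put $\Phi_a(\xi)=\Phi(\xi+a)$, where
$$
\Phi(s)=s\log s+\frac{s^3}{6}\quad(s>0),\qquad \Phi(0)=0,\qquad \Phi(s)=+\infty\quad(s<0).
$$
Xiang's model of heteroepitaxial growth [X], in the form given by Dal Maso, Fonseca and Leoni [DFL], is
$$
u_t=-\big[\mathcal H(u_x)+\Phi_a'(u_{xx})\big]_{xx}. \tag{1}
$$
Here $u_{xx}+a$ is the slope of the crystal surface.

Call a pair $(u,z)\in H^2_\#\times L^2_\#$ *compatible* if
$$
\langle z,v-u\rangle-\langle \mathcal H(u_{xx}),(v-u)_x\rangle+\int_I\Phi_a(v_{xx})\,dx\ \ge\ \int_I\Phi_a(u_{xx})\,dx
\qquad\text{for all }v\in W^{2,3}_\#. \tag{2}
$$
With $z=u_t$, this is the variational inequality associated with (1).

**Theorem 1.** *Let $a,T>0$ and let $(u^0,z^0)$ be compatible. Then there is $u:[0,T]\to W^{2,3}_\#$ such that*
$$
u\in L^\infty(0,T;W^{2,3}_\#)\cap C([0,T];L^2_\#),\qquad u_t\in L^\infty(0,T;L^2_\#),\qquad u(0)=u^0,
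$$
*and, for all $\varphi\in C_c^\infty((0,T)\times\mathbb T)$,*
$$
\int_0^T\!\!\int_I u_t\varphi\,dx\,dt=\int_0^T\!\!\int_I\big[\mathcal H(u_{xx})\varphi_x-\Phi_a'(u_{xx})\varphi_{xx}\big]\,dx\,dt. \tag{3}
$$
*Moreover, $u\in L^\infty(0,T;H^4)$, equation (1) holds almost everywhere, and*
$$
\|u_t(t)\|\le e^{-t}\|z^0\|\ \text{ for a.e. }t,\qquad u_{xx}+a\ge c>0,
$$
*where $c$ depends only on $a$ and $\|z^0\|$.*

The conclusion up to and including (3), with $\varphi\in C_c^\infty((0,T)\times I)$, is that of Fonseca, Leoni and Lu [FLL, Theorem 1].

**The hypothesis in [FLL].** In the arXiv version of [FLL], the hypothesis is printed with $v$ in place of $v-u^0$:
$$
\langle z^0,v\rangle-\langle \mathcal H(u^0_{xx}),v_x\rangle+\int_I\big[\Phi_a(v_{xx})-\Phi_a(u^0_{xx})\big]dx\ge0\qquad\text{for all }v\in W^{2,3}_\#. \tag{4}
$$
Taking $v=0$ gives $\int_I\Phi_a(u^0_{xx})\,dx\le2\pi\Phi_a(0)$. Since $u^0_{xx}$ has zero mean and $\Phi_a$ is strictly convex on its domain, Jensen's inequality forces $u^0=0$. For $u^0=0$, condition (4) is the same as (2).

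Thus (4) implies that $(u^0,z^0)$ is compatible, and Theorem 1 contains the theorem as printed. We take (4) to be a misprint for the standard condition (2), and we make no use of its degeneracy. Section 5 shows that (2) covers every initial datum from which a Lipschitz solution of the periodic problem can start.

### 1.2. Previous results and proofs

Dal Maso, Fonseca and Leoni [DFL] constructed global solutions of a weak variational inequality for (1), in which the time derivative falls on the test function.

Fonseca, Leoni and Lu [FLL] obtained Lipschitz regularity in time. They split the operator into a maximal monotone part and a convex functional, and invoke a theorem of Kačur on evolution variational inequalities. Most of their proof is then spent passing from the inequality to (3). This requires the integrability of $\log(u_{xx}+a)$, a truncation of $u_{xx}$, and a limit in which the truncation level and the size of the variation tend to zero together.

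Gao, Liu and Lu [GLL] proved local existence of strong solutions for regular data with positive slope.

The strongest results we know are due to Gao, Lu and Wang [GLW]. After rescaling, their equation is (1) with $s^3/2$ in place of $s^3/6$. They obtain variational solutions for all data in the $L^2$-closure of the domain of the energy. For data in the domain of the subdifferential, with slope bounded away from zero, they obtain a global strong solution in $L^\infty(0,\infty;H^4)$, a positive lower bound on the slope, and exponential decay. Their proof uses:

- the existence theorem for $\lambda$-convex gradient flows [AGS, Theorem 4.0.4];
- a computation of the subdifferential, based on a density lemma for special test functions;
- the local theory of [GLL], together with a priori estimates and a continuation argument.

### 1.3. What is new

The main contribution is the proof. It uses no existence theorem for monotone operators, variational inequalities or gradient flows, and no local theory for (1). The nonlinearity is neither truncated nor regularized. The only evolution problem whose solvability we quote is a smooth ODE in finite dimensions. There are two ingredients.

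1. The variational inequality is converted into the equation by a single test function (Lemma 2). This replaces the truncation argument of [FLL] and the subdifferential computation of [GLW].
2. The Galerkin method is applied to $w=\Phi_a'(u_{xx})$. The inverse of $\Phi_a'$ is smooth and $\frac12$-Lipschitz on all of $\mathbb R$, so there is no constraint to preserve. Both a priori estimates follow from the constant $\frac12$.

As a by-product, positivity of the initial slope, which is assumed in [GLW], turns out to follow from (2). The admissible data are exactly the $u^0\in H^4_\#$ with $\min u^0_{xx}>-a$ (Proposition 3).

The additional conclusions after (3) in Theorem 1 come at no extra cost, but in substance they are due to [GLW]. We do not treat the rougher data of [DFL] and [GLW], which lie outside the theorem of [FLL].

Several ideas are borrowed. Absorbing the Hilbert transform by uniform convexity and Wirtinger's inequality comes from [FLL]. The decay of $\|u_t\|$ is a classical feature of monotone evolutions [B]. A lower bound on the slope is derived from a priori estimates in [GLW]. Taking the derivative of a convex potential as the unknown is the entropy-variable device; see [AL, J], and [BPS] for a Galerkin version.

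## 2. Two elementary facts

**The linear term.** Put $Lf=-(\mathcal Hf_x)_{xx}$, so that $\langle Lf,\varphi\rangle=\langle\mathcal H(f_{xx}),\varphi_x\rangle$. Since $\mathcal H$ is the Fourier multiplier $-i\operatorname{sgn}k$, the operator $L$ is the multiplier $|k|^3$. Parseval's identity gives
$$
\|Lf\|=\|f_{xxx}\|,\qquad \langle Lf,f\rangle\le\|f_{xx}\|^2,\qquad \|f-\bar f\|\le\|f_x\|\le\|f_{xx}\|, \tag{5}
$$
where $\bar f$ is the mean of $f$.

**The nonlinear term.** For $\xi>-a$,
$$
\Phi_a'(\xi)=1+\log(\xi+a)+\tfrac12(\xi+a)^2,\qquad \Phi_a''(\xi)=\frac1{\xi+a}+(\xi+a)\ge2 .
$$
Hence $\Phi_a'$ maps $(-a,\infty)$ increasingly onto $\mathbb R$. Its inverse $\beta$ is smooth and satisfies
$$
\beta:\mathbb R\to(-a,\infty),\qquad 0<\beta'\le\tfrac12. \tag{6}
$$

In this notation, equation (1) is the system
$$
u_t=Lu-w_{xx},\qquad u_{xx}=\beta(w).
$$

## 3. The variational inequality is the equation

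**Lemma 2.** *A pair $(u,z)\in H^2_\#\times L^2_\#$ is compatible if and only if there is $w\in L^1$ such that, as distributions on $\mathbb T$,*
$$
z=Lu-w_{xx},\qquad u_{xx}=\beta(w). \tag{7}
$$
*In that case $w\in H^2$, $u\in H^4$ and $\min u_{xx}>-a$.*

*Proof.* The distribution $Lu-z$ lies in $H^{-1}$ and has zero mean. So the first equation in (7) determines $w$ up to an additive constant, and $w\in H^1\subset C(\mathbb T)$. The function $\beta$ is continuous, strictly increasing, and takes both signs. Hence exactly one choice of the constant gives $\int_I\beta(w)\,dx=0$, which the second equation requires. Fix this $w$.

Inequality (2) now reads
$$
\int_I\big[\Phi_a(v_{xx})-w\,v_{xx}\big]dx\ \ge\ \int_I\big[\Phi_a(u_{xx})-w\,u_{xx}\big]dx\qquad\text{for all }v\in W^{2,3}_\#. \tag{8}
$$
For each $x$, the function $\xi\mapsto\Phi_a(\xi)-w(x)\xi$ has the unique minimizer $\beta(w(x))$ on $\mathbb R$. So (8) holds if $u_{xx}=\beta(w)$. Conversely, $\beta(w)$ is continuous with zero mean, so there is $v\in W^{2,3}_\#$ with $v_{xx}=\beta(w)$. For this $v$, inequality (8) forces $u_{xx}=\beta(w)$ a.e.

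Finally, suppose (7) holds. Then $u_{xx}=\beta(w)\in H^1$, so $w_{xx}=Lu-z\in L^2$, and so $u_{xx}=\beta(w)\in H^2$. Also $u_{xx}\ge\beta(\min w)>-a$. ∎

## 4. Proof of Theorem 1

By Lemma 2 there is $w^0\in H^2$ with $u^0_{xx}=\beta(w^0)$ and $z^0=Lu^0-w^0_{xx}$.

### Step 1. Approximation

Let $X_n$ be the space of real trigonometric polynomials of degree at most $n$, constants included. Let $P_n$ be the orthogonal projection of $L^2$ onto $X_n$. It commutes with $\partial_x$ and preserves means. We look for $w_n(t)\in X_n$ with
$$
\partial_tP_n\beta(w_n)=LP_n\beta(w_n)-\partial_x^4w_n,\qquad w_n(0)=P_nw^0. \tag{9}
$$
The left side is $P_n\big(\beta'(w_n)\,\partial_tw_n\big)$. For every $w\in X_n$, the linear map $f\mapsto P_n(\beta'(w)f)$ is positive definite on $X_n$, because $\beta'>0$. Inverting it turns (9) into an ODE with a smooth vector field defined on all of $X_n$. So (9) has a smooth solution on a maximal interval $[0,T_n)$.

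The right side of (9) has zero mean, so the mean $m_n>-a$ of $\beta(w_n(t))$ does not depend on $t$. Let $u_n(t)\in X_n$ be the function with zero mean and second derivative $P_n\beta(w_n(t))-m_n$. Integrating (9) twice in $x$ gives
$$
\partial_tu_n=Lu_n-\partial_x^2w_n,\qquad \partial_x^2u_n=P_n\beta(w_n)-m_n. \tag{10}
$$

As $n\to\infty$, we have $P_nw^0\to w^0$ in $H^2$, hence in $C^1$. So $\beta(P_nw^0)$, and with it $P_n\beta(P_nw^0)$, converges in $H^1$ to $\beta(w^0)=u^0_{xx}$. By (10),
$$
m_n\to0,\qquad u_n(0)\to u^0\ \text{ in }H^3,\qquad \partial_tu_n(0)\to z^0\ \text{ in }L^2. \tag{11}
$$

### Step 2. Two estimates

In the next computations we write $u,w$ for $u_n,w_n$.

*The velocity decays.* By (10), $u_{txx}=P_n(\beta'(w)w_t)$. Since $w_t\in X_n$ and $0<\beta'\le\frac12$,
$$
\langle w_t,u_{txx}\rangle=\int_I\beta'(w)\,w_t^2\,dx\ \ge\ 2\|\beta'(w)w_t\|^2\ \ge\ 2\|u_{txx}\|^2 .
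$$
Differentiate the first equation of (10) in $t$, multiply by $u_t$, and use (5):
$$
\frac12\frac d{dt}\|u_t\|^2=\langle Lu_t,u_t\rangle-\langle w_t,u_{txx}\rangle\le-\|u_{txx}\|^2\le-\|u_t\|^2 .
$$
Therefore
$$
\|u_t(t)\|\le e^{-t}\|u_t(0)\|. \tag{12}
$$

*The velocity controls $w$.* By (5), (6) and (10),
$$
\|Lu\|=\|u_{xxx}\|=\|P_n(\beta'(w)w_x)\|\le\tfrac12\|w_x\|\le\tfrac12\|w_{xx}\| .
$$
Since $w_{xx}=Lu-u_t$, it follows that
$$
\|w_{xx}\|\le2\|u_t\|,\qquad \|u_{xxx}\|\le\|u_t\|. \tag{13}
$$
At each time the continuous function $\beta(w)$ attains its mean $m_n$, so $w$ attains the value $\Phi_a'(m_n)$. Hence
$$
\|w-\Phi_a'(m_n)\|_{L^\infty}\le\int_I|w_x|\,dx\le\sqrt{2\pi}\,\|w_{xx}\|\le6\|u_t\|. \tag{14}
$$

By (11)–(14), there is a constant $C$, independent of $n$ and $t$, with
$$
\|\partial_tu_n(t)\|+\|u_n(t)\|_{H^3}+\|w_n(t)\|_{H^2}\le C. \tag{15}
$$
In particular $w_n$ stays in a bounded subset of $X_n$, so $T_n=\infty$.

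### Step 3. The limit

By (15), the maps $u_n:[0,T]\to L^2_\#$ are uniformly Lipschitz and take values in a fixed compact set. By the Arzelà–Ascoli theorem we may pass to a subsequence along which $u_n\to u$ in $C([0,T];L^2_\#)$. By (11), $u(0)=u^0$.

Fix $t\in[0,T]$. By (15), every subsequence of $(w_n(t))$ has a further subsequence that converges uniformly, and weakly in $H^2$. By (10) and (11), its limit $w(t)$ satisfies
$$
u_{xx}(t)=\beta(w(t)). \tag{16}
$$
Since $\beta$ is injective, this determines $w(t)=\Phi_a'(u_{xx}(t))$. So the whole sequence $w_n(t)$ converges to $w(t)$, and $\|w(t)\|_{H^2}\le C$.

By (10), $\partial_tu_n(t)$ converges as a distribution to
$$
z(t):=Lu(t)-w_{xx}(t).
$$
By (11) and (12), the convergence is also weak in $L^2$, and $\|z(t)\|\le e^{-t}\|z^0\|$. As a pointwise weak limit of continuous maps into a separable Hilbert space, $z:[0,T]\to L^2_\#$ is measurable. Pair the identity $u_n(t)=u_n(0)+\int_0^t\partial_tu_n(s)\,ds$ with any element of $L^2$ and apply dominated convergence. This gives
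$$
u(t)=u^0+\int_0^tz(s)\,ds .
$$
Thus $u_t=z\in L^\infty(0,T;L^2_\#)$, with the stated bound, and
$$
u_t=Lu-[\Phi_a'(u_{xx})]_{xx}\qquad\text{a.e.}
$$
This is (1). Multiplying by $\varphi$ and integrating by parts in $x$ gives (3).

Since $w(t)$ is bounded in $H^2\subset C^1$, equation (16) shows that $u(t)$ is bounded in $H^4\subset W^{2,3}$, uniformly for $t\in[0,T]$. Finally, (11), (12) and (14) give $w\ge\Phi_a'(0)-6\|z^0\|$, so
$$
u_{xx}+a\ \ge\ c:=a+\beta\big(\Phi_a'(0)-6\|z^0\|\big)>0 .
$$
This proves Theorem 1. ∎

## 5. Uniqueness, and necessity of the hypothesis

This section is not needed for Theorem 1. It proves the uniqueness announced in the abstract of [FLL], and shows that the hypothesis of Theorem 1 cannot be weakened.

Call a Lipschitz map $u:[0,T]\to L^2_\#$ a *Lipschitz solution* if $(u(t),u_t(t))$ is compatible for a.e. $t$. By Lemma 2, it is equivalent to require the following for a.e. $t$: $u(t)\in H^2$, $u_{xx}(t)>-a$ a.e., $w(t):=\Phi_a'(u_{xx}(t))\in L^1$, and (1) holds as an identity of distributions on $\mathbb T$. So the variational and the periodic weak notions of solution coincide. The solution in Theorem 1 is a Lipschitz solution.

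**Proposition 3.** *Any two Lipschitz solutions $u,\tilde u$ satisfy*
$$
\|u(t)-\tilde u(t)\|\le e^{-t}\|u(0)-\tilde u(0)\| .
$$
*Moreover, for $u^0\in L^2_\#$ the following are equivalent:*

1. *$u^0\in H^4$ and $\min u^0_{xx}>-a$;*
2. *$(u^0,z^0)$ is compatible for some $z^0$;*
3. *there is a Lipschitz solution with $u(0)=u^0$.*

*Proof.* Let $g=u-\tilde u$. By Lemma 2, for a.e. $t$ we have $g\in H^4$, $w,\tilde w\in H^2$ and $g_t=Lg-(w-\tilde w)_{xx}$. Since $\Phi_a''\ge2$, we have $(w-\tilde w)g_{xx}\ge2g_{xx}^2$ pointwise. By (5),
$$
\frac12\frac d{dt}\|g\|^2=\langle Lg,g\rangle-\langle w-\tilde w,g_{xx}\rangle\le-\|g_{xx}\|^2\le-\|g\|^2 ,
$$
which gives the first assertion.

To see that 1 implies 2, apply Lemma 2 with $w^0=\Phi_a'(u^0_{xx})\in H^2$ and $z^0=Lu^0-w^0_{xx}$. Theorem 1 shows that 2 implies 3.

Assume 3. By Lemma 2, the derivation of (13) and (14) applies at a.e. $t$, with $P_n$ replaced by the identity and $m_n$ by $0$. So $w(t)$ is essentially bounded in $H^2$. Choose $t_j\to0$ such that $w(t_j)$ converges uniformly, and weakly in $H^2$, to some $w^0\in H^2$. Passing to the limit in $u_{xx}(t_j)=\beta(w(t_j))$ gives $u^0_{xx}=\beta(w^0)$, which implies 1. ∎

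**Remark.** The formula for $\Phi$ was used only to show that $\Phi_a'$ is a smooth bijection from $(-a,\infty)$ onto $\mathbb R$ with $\Phi_a''\ge2$. The proofs therefore apply unchanged to the potential $s\log s+s^3/2$ of [GLW].
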